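\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Lie}{\mathrm{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{emp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{prf}{\noindent {\it Proof }}{\hfill $\square$\medskip}

\begin{document}

\title{On Reducing Transformations, Hamiltonian Structures and Integrability for Systems of Evolutionary PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Wu and Zhang showed that the quasi-Miura transformation which removes a perturbation of a scalar hyperbolic equation also removes the perturbation of its Hamiltonian structures, and they asked for a multi-component version. We prove it for all genuinely nonlinear strictly hyperbolic systems that admit such a transformation. We then show that, unlike in the scalar case, the existence of the transformation forces integrability. If every characteristic speed has a nonzero dispersive or dissipative correction, the leading system must be semi-Hamiltonian. If moreover its associated linear systems have no Darboux integrals, all its hydrodynamic symmetries and conservation laws survive the perturbation to all orders. We also give a linear criterion for the existence of Hamiltonian structures which needs no reducing transformation.
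\end{abstract}

\section{Introduction}

This paper deals with systems of $n$ evolutionary PDEs
\begin{equation}\label{pde}
u_t=X=V(u)u_x+\sum_{k\ge1}\e^kX_k(u;u_x,\dots,u^{(k+1)}),
\end{equation}
where $u$ lies in a convex open set $M\subset\mathbb{R}^n$ and $\e$ is a formal parameter. The components of $X_k$ belong to the ring $\R=C^\infty(M)[u_x,u_{xx},\dots]$ of differential polynomials. They are homogeneous of degree $k+1$, where $\deg u^{(s)}=s$. We assume throughout that the leading system
\begin{equation}\label{pde0}
v_t=X_0(v)=V(v)v_x
\end{equation}
is strictly hyperbolic. Let $\la_1,\dots,\la_n$ be the eigenvalues of $V$, let $r_1,\dots,r_n$ be a frame of eigenvectors, and let $\omega^1,\dots,\omega^n$ be the dual coframe. Put
\[
z^i=\omega^i(u_x),\qquad \kappa_i=r_i(\la_i),\qquad
\Gamma_{ij}=\frac{r_j(\la_i)}{\la_j-\la_i}\quad(j\ne i).
\]
The system \eqref{pde0} is {\em genuinely nonlinear} if no $\kappa_i$ has zeros.

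A {\em Hamiltonian structure} of \eqref{pde} is a representation $X=P\,\delta H/\delta u$ with
\begin{equation}\label{ham}
P=\sum_{k\ge0}\e^kP_k,\qquad P_0=g(u)\p_x+\cdots,\qquad H=\sum_{k\ge0}\e^kH_k .
\end{equation}
Here $H_k$ has a density of degree $k$ in $\R$, $P_k$ is a matrix differential operator over $\R$ of degree $k+1$ (with $\deg\p_x=1$), and $P$ defines a Poisson bracket. The structure is {\em nondegenerate} if $\det g$ has no zeros.

Let $\tR$ be obtained from $\R$ by adjoining all $1/z^i$ and $\log z^i$, with $\deg\log z^i=0$. A {\em quasi-Miura transformation} is a substitution
\begin{equation}\label{qt}
v=G(u)=u+\sum_{k\ge1}\e^kG_k,\qquad G_k\in\tR^n,\quad \deg G_k=k.
\end{equation}
If it takes \eqref{pde} to \eqref{pde0}, it is a {\em reducing transformation}, and \eqref{pde} is {\em quasi-trivial}. A more general dependence on $u_x$ gives nothing new (Remark \ref{wide}).

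Dubrovin, Liu and Zhang \cite{DLZ} proved that perturbations with a semisimple bihamiltonian structure are quasi-trivial. Dubrovin \cite{Du} treated scalar Hamiltonian perturbations up to $\e^4$, and Liu and Zhang \cite{LZ} proved that all genuinely nonlinear scalar equations \eqref{pde} are quasi-trivial. Liu, Wu and Zhang \cite{LWZ} showed that for scalar Hamiltonian equations the reducing transformation has no logarithms and takes $(P,H)$ to $(P_0,H_0)$. They deduced a test for Hamiltonian structures and left the case $n>1$ as a problem.

For systems with no bihamiltonian assumption, the closest result known to us is due to Yang \cite{Ya}. He considers Hamiltonian perturbations of diagonalizable genuinely nonlinear systems. He proves that, {\em modulo $\e^3$}, quasi-triviality by a canonical transformation is equivalent to integrability. Without a further hypothesis this cannot hold to all orders (Example \ref{sum}). To state our result we need three notions.

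First, the {\em Miura invariants} $\la_i(u,\xi)=\la_i(u)+\sum_{k\ge1}\la_{i,k}(u)\xi^k$ of Arsie and Lorenzoni \cite{AL} are the eigenvalues of
\[
V(u,\xi)=V(u)+\sum_{k\ge1}\xi^k\,\frac{\p X_k}{\p u^{(k+1)}} .
\]
They give the dispersion relation of \eqref{pde} at a constant solution.

Second, we call the $i$-th characteristic family {\em semi-Hamiltonian} if, locally, $\omega^i$ can be chosen exact and there is a positive function $\eta_i$ with
\[
r_j(\log\eta_i)=\Gamma_{ij},\qquad j\ne i.
\]
All $n$ families have this property exactly when \eqref{pde0} is semi-Hamiltonian in the sense of Tsarev \cite{Ts}. In that case we work locally in Riemann invariants $u^i$, so that $\omega^i=du^i$ and $r_i=\p_i$. The hydrodynamic symmetries $v^i_s=w^i(v)v^i_x$ and conserved quantities $\int h(v)\,dx$ are then given by the linear systems
\begin{align}
\p_jw^i&=\Gamma_{ij}(w^j-w^i),\label{S}\\
\p_j\phi_i&=\Gamma_{ij}\phi_i+\Gamma_{ji}\phi_j,\qquad \phi_i=\p_ih,\label{C}
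\end{align}
where $j\neq i$. The solutions of each depend on $n$ functions of one variable.

Third, a {\em Darboux integral} of \eqref{S} or \eqref{C} is a linear differential expression $I$ in the unknowns such that, for some fixed $i$, all $\p_jI$ with $j\ne i$ vanish on every local solution, while $I$ does not vanish on every local solution. Such integrals always exist for $n=1$. For $n\ge2$ they require certain Laplace sequences to terminate (Proposition \ref{laplace}). They do not exist for generic two-component systems, for the shallow water equations, or for the dispersionless Toda system.

\begin{thm}[Main Theorem]\label{main}
Let $G$ be a reducing transformation of \eqref{pde}.
\begin{itemize}
\item[(a)] If \eqref{pde0} is genuinely nonlinear, then $G$ takes every Hamiltonian structure $(P,H)$ of \eqref{pde} to $(P_0,H_0)$. If one of these structures is nondegenerate, then $G$ contains no logarithms.
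\item[(b)] Suppose that $\la_i(u,\xi)=\la_i+\la_{i,k}\xi^k+O(\xi^{k+1})$ for some $k\ge1$, and that $\kappa_i\la_{i,k}$ has no zeros. Then the $i$-th family is semi-Hamiltonian, and for exact $\omega^i$ one can take $\eta_i=|\kappa_i/\la_{i,k}|^{1/k}$.
\item[(c)] If no family is semi-Hamiltonian on any nonempty open subset of $M$, then all $G_k$ are differential polynomials.
\item[(d)] If \eqref{pde0} is semi-Hamiltonian and \eqref{S}, \eqref{C} have no Darboux integrals, then \eqref{pde} is integrable to all orders. That is, $G^{-1}$ takes every hydrodynamic symmetry and conserved quantity of \eqref{pde0} to a symmetry or conserved quantity of \eqref{pde} given by a series of differential polynomials.
\end{itemize}
\end{thm}

For $n=1$, part (a) is the theorem of \cite{LWZ}. Parts (b)--(d) assume no Hamiltonian structure. Part (b) derives the diagonalizability that is assumed in \cite{Ya}, and its formula for $\eta_i$ extends a second order condition found there. Part (d) says that a quasi-Miura transformation which keeps one strictly hyperbolic flow of such a hierarchy polynomial keeps the whole hierarchy polynomial. This is false for $n=1$.

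Quasi-triviality is therefore a strong restriction on a system, and a general test for Hamiltonian structures cannot rest on it. The following one does not.

\begin{thm}\label{crit}
Let \eqref{pde} be any perturbation of a genuinely nonlinear system. Every skew-adjoint operator $P$ of the form \eqref{ham} with $\Lie_XP=0$ satisfies the Jacobi identity and is determined by $g$. Any two such operators are compatible. Locally on $M$, the system \eqref{pde} has a nondegenerate Hamiltonian structure if and only if such an operator exists with $\det g\ne0$.
\end{thm}

The idea of deriving the Jacobi identity from the absence of invariant trivectors comes from Kersten, Krasil'shchik and Verbovetsky \cite{KKV}. They assume that the equation has order greater than one and a nondegenerate highest symbol; see \cite{Kr} for counterexamples outside that class. Theorem \ref{crit} puts no condition on the higher order terms.

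Section 2 proves the Main Theorem. Section 3 proves Theorem \ref{crit}, gives a test for the absence of Darboux integrals, and treats examples. Section 4 discusses the scope of the results.

\section{Proof of the main theorem}

We write $\p=\p_x$ and $z^j_s=\p^{s-1}z^j$ for $s\ge1$. The $z^j_s$ generate $\R$ freely over $C^\infty(M)$. The {\em order} of a function is the order of the highest derivative of $u$ in it. For a vector field $Y$, let $\hat Y$ be the associated derivation commuting with $\p$, and let $\ell_Y=\sum_s(\p Y/\p u^{(s)})\p^s$. The Lie derivatives of a vector field $Y$, a covector $\gamma$, and a multidifferential operator $T$ from $\nu\ge1$ covectors to vector fields are
\begin{gather*}
\Lie_XY=(\hat X-\ell_X)Y,\qquad \Lie_X\gamma=(\hat X+\ell_X^*)\gamma,\\
(\Lie_XT)(\gamma^1,\dots,\gamma^\nu)=\Lie_X\bigl(T(\gamma^1,\dots,\gamma^\nu)\bigr)-\sum_\alpha T(\dots,\Lie_X\gamma^\alpha,\dots).
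\end{gather*}
On multivectors this is the Schouten bracket with $X$; see \cite{DZ}. Vector fields and covectors annihilated by $\Lie_X$ are {\em symmetries} and {\em cosymmetries}. We identify two functionals if their variational derivatives agree. For polynomial densities this means working modulo total derivatives and constants. A functional is conserved if and only if its variational derivative is a cosymmetry.

The transformation \eqref{qt} is reducing if and only if $\hat X(G)=V(G)\,\p G$. The coefficient of $\e^k$ in this equation is
\begin{equation}\label{rec}
\Lie_{X_0}G_k=-X_k+(\text{terms built from }G_1,\dots,G_{k-1}),
\end{equation}
and the Fr\'echet derivative of the equation is
\begin{equation}\label{inter}
(\hat X-\ell_{X_0}(v))\circ\ell_G=\ell_G\circ(\hat X-\ell_X).
\end{equation}
The transformation acts by $Y\mapsto\ell_GY$, $\gamma\mapsto(\ell_G^*)^{-1}\gamma$, $P\mapsto\ell_GP\ell_G^*$, followed by the substitution $u=G^{-1}(v)$. By \eqref{inter} and its adjoint, it matches the invariants of $X$ with those of $X_0$.

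Define the derivations $\delta_j=\hat X_0-\la_j\p$ and the linear forms
\[
a^j_k=r_k(\la_j)z^j+\sum_l(\la_l-\la_j)\,d\omega^j(r_l,r_k)\,z^l .
\]

\begin{lem}
For $Y=\sum f^jr_j$ and $\gamma=\sum f^j\omega^j$ respectively,
\begin{align}
\omega^j(\Lie_{X_0}Y)&=\delta_jf^j-\sum_ka^j_kf^k,\label{vec}\\
(\Lie_{X_0}\gamma)(r_j)&=\delta_jf^j-(\p\la_j)f^j+\sum_ka^k_jf^k.\label{cov}
\end{align}
\end{lem}
\begin{prf}
Apply the identity $\omega^j(\Lie_WY)=\hat W(f^j)-\hat Y(\omega^j(W))-d\omega^j(W,Y)$ to $W=X_0$, and subtract $\la_j$ times the same identity for $W=u_x$. Since $\Lie_{u_x}Y=0$, we get
\[
\omega^j(\Lie_{X_0}Y)=\delta_jf^j-\hat Y(\la_j)z^j-d\omega^j(X_0-\la_ju_x,Y).
\]
This is \eqref{vec}, and \eqref{cov} follows by taking the formal adjoint.
\end{prf}

For $Y=u_x$, formula \eqref{vec} gives John's wave interaction equations \cite{Jo}:
\begin{equation}\label{john}
\delta_iz^i=(\p\la_i+\theta_i)z^i+q_i,
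\end{equation}
where $\p\la_i=\sum_jr_j(\la_i)z^j$ and
\[
\theta_i=a^i_i-\kappa_iz^i,\qquad
q_i=\sum_{k<l,\ k,l\ne i}(\la_k-\la_l)\,d\omega^i(r_k,r_l)\,z^kz^l .
\]
Neither $\theta_i$ nor $q_i$ involves $z^i$. We have $q_i=0$ if and only if $\omega^i\wedge d\omega^i=0$, that is, if and only if $\omega^i$ can locally be chosen exact. With that choice also $\theta_i=0$. By \eqref{john}, every $f$ of order at most $s$, $s\ge1$, satisfies
\begin{equation}\label{top}
\delta_if=\sum_{j\ne i}(\la_j-\la_i)z^j_{s+1}\frac{\p f}{\p z^j_s}+(\text{terms of order}\le s).
\end{equation}

The scalar argument of \cite{LWZ} uses explicit first integrals of $\delta_1$. We use instead generators in which $\delta_i$ is triangular. Fix $i$ and put
\[
y^j_s=\delta_i^{\,s-1}z^j\qquad(j\ne i,\ s\ge1).
\]
By \eqref{top}, $y^j_s$ equals $(\la_j-\la_i)^{s-1}z^j_s$ plus terms of lower order. So the $y^j_s$ and the $z^i_s$ also generate $\R$ freely. Let $\B_N$ be the $C^\infty(M)$-subalgebra generated by all $y^j_s$ and by $z^i_1,\dots,z^i_N$.

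\begin{lem}\label{tri}
For $N\ge1$ and $f\in\B_N$, both $\delta_if$ and $\p f-z^i_{N+1}\,\p f/\p z^i_N$ lie in $\B_N$. For $s\ge2$,
\begin{equation}\label{alpha}
\delta_iz^i_s-\beta_sz^i_s\in\B_{s-1},\qquad \beta_s=s\,\p\la_i+\theta_i+\kappa_iz^i .
\end{equation}
\end{lem}
\begin{prf}
By \eqref{john}, $\delta_i$ preserves $\B_1$, and $\p z^j=(y^j_2-\delta_jz^j)/(\la_j-\la_i)\in\B_1$ for $j\ne i$. The relation
\begin{equation}\label{comm}
\delta_i\p=\p\delta_i+(\p\la_i)\p
\end{equation}
then gives $\p y^j_s\in\B_1$ by induction on $s$. This proves the claim about $\p f$. Applying \eqref{comm} to $z^i$ and using \eqref{john} gives \eqref{alpha} for $s=2$. Applying it to $z^i_s$ gives the step from $s$ to $s+1$, because $\p\beta_s\in\B_2$ and $\p\B_{s-1}\subset\B_s$. The claim about $\delta_if$ follows from \eqref{alpha}.
\end{prf}

Let $\R_i\subset\tR$ be obtained from $\R$ by adjoining $1/z^j$ and $\log z^j$ for $j\ne i$ only. Then $\bigcap_i\R_i=\R$. The quotient $\tR/\R_i$ records singularities along $z^i=0$. It is an $\R_i$-module on which $\p$, the $\delta_j$ and all partial derivatives act. A basis over $C^\infty(M)$ is formed by the monomials whose factor $(z^i)^e(\log z^i)^l$ has $e<0$ or $l>0$. The operator $\p/\p z^i$ is injective on this quotient.

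Let $\MM$ be either $\tR$ or $\tR/\R_i$. We regard its elements as polynomials in $z^i_2,z^i_3,\dots$, with coefficients depending on $u$, $z^i$ and the $y^j_s$. We order the monomials $Z=\prod_{s\ge2}(z^i_s)^{m_s}$ lexicographically, comparing the exponents with larger $s$ first.

\begin{lem}\label{key}
Let $0\ne f\in\MM$ be homogeneous of degree $d$, with leading term $bZ$, and put $\mu=\sum m_s\ge0$. Let $A=\sum_jA_j(u)z^j$, and suppose that all monomials of $\delta_if-Af$ are lower than $Z$. Then
\[
b=(z^i)^e\bigl(c(u)(\log z^i)^l+\text{lower powers of }\log z^i\bigr),\qquad c\not\equiv0,
\]
with coefficients depending only on $u$. Moreover:
\begin{itemize}
\item[(i)] If $\MM=\tR$, then $\bigl((d+\mu)\kappa_i-A_i\bigr)c=0$.
\item[(ii)] If $\MM=\tR/\R_i$, then $c\,q_i=0$. If in addition $d\omega^i=0$, then
\[(\la_j-\la_i)\,r_j(c)=\bigl(A_j-d\,r_j(\la_i)\bigr)c,\qquad j\ne i.\]
\end{itemize}
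\end{lem}
\begin{prf}
By Lemma \ref{tri}, the vanishing of the coefficient of $Z$ means that
\begin{equation}\label{beq}
\delta_ib+\Bigl(\sum_sm_s\beta_s-A\Bigr)b=0 .
\end{equation}
Suppose that $b$ depends on some $y^j_s$, and choose one with the largest $s$. The coefficient of $y^j_{s+1}$ in \eqref{beq} is $\p b/\p y^j_s\ne0$, a contradiction. So $b$ depends only on $u$ and $z^i$. By homogeneity it has the stated form, with $e=d-\sum sm_s$.

Now use \eqref{john} and split \eqref{beq} according to the degree in the variables $z^j$, $j\ne i$. The quadratic part is $q_i\,\p b/\p z^i=0$. In the remaining part, the terms with $(\log z^i)^l$ are
\[
\Bigl(\sum_{j\ne i}(\la_j-\la_i)r_j(c)z^j+\bigl(d\,\p\la_i+(e+\mu)\theta_i+\mu\kappa_iz^i-A\bigr)c\Bigr)(z^i)^e(\log z^i)^l .
\]
In $\tR$, the coefficient of $z^i$ in the bracket gives (i). In $\tR/\R_i$ we have $e<0$ or $l>0$. Hence $\p b/\p z^i$ contains a basis monomial with coefficient $ec$, or $lc$ if $e=0$, and so $c\,q_i=0$. The elements $z^j(z^i)^e(\log z^i)^l$, $j\ne i$, belong to the basis, and their coefficients give the last claim.
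\end{prf}

The next lemma reduces a coupled system to its $i$-th equation.

\begin{lem}\label{sys}
Let $f^1,\dots,f^n\in\MM$ be homogeneous of the same degree and not all zero. Suppose that
\[
\delta_jf^j-\sum_kA^j_kf^k=\varphi^j,\qquad j=1,\dots,n,
\]
where the $A^j_k$ are linear forms in $z^1,\dots,z^n$ over $C^\infty(M)$. Assume one of the following:
\begin{itemize}
\item[(i)] $\MM=\tR$, the maximal order of the $f^k$ is $N\ge2$, some $f^k$ depends on $z^i_N$, and the $\varphi^j$ have order less than $N$;
\item[(ii)] $\MM=\tR/\R_i$ and all $\varphi^j$ vanish.
\end{itemize}
Then $f^i\ne0$, and Lemma \ref{key} applies to $f^i$ with $A=A^i_i$.
\end{lem}
\begin{prf}
In case (ii), let $N\ge1$ be the largest index such that some $f^k$ depends on $z^i_N$. For $j\ne i$ we have $\delta_j=\delta_i+(\la_i-\la_j)\p$. By Lemma \ref{tri}, in both cases the coefficient of $z^i_{N+1}$ in the $j$-th equation gives $\p f^j/\p z^i_N=0$. So $f^i$ is the only component that depends on $z^i_N$. If $N\ge2$, its leading monomial is higher than all monomials of $\varphi^i$ and of the other $f^j$. If $N=1$, the other $f^j$ vanish, since $\p/\p z^i$ is injective on $\tR/\R_i$. The claim now follows from the $i$-th equation.
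\end{prf}

For \eqref{vec} we have $A^i_i=\kappa_iz^i+\theta_i$. For \eqref{cov} we have $A^i_i=\sum_{j\ne i}r_j(\la_i)z^j-\theta_i$. Case (ii) of the two lemmas thus gives the following.

\begin{cor}\label{polar}
Consider a nonzero symmetry or cosymmetry of $X_0$ of degree $d$ with components in $\tR/\R_i$. Its $i$-th component is nonzero and has a leading term as in Lemma \ref{key}, with $c\,q_i=0$. If $d\omega^i=0$, then
\[
r_j(c)=-d'\,\Gamma_{ij}\,c,\qquad j\ne i,
\]
where $d'=d$ for a symmetry and $d'=d-1$ for a cosymmetry.
\end{cor}

\begin{lem}\label{rigid}
Let \eqref{pde0} be genuinely nonlinear. A homogeneous object with coefficients in $\tR$ that is annihilated by $\Lie_{X_0}$ is zero in each of the following cases:
\begin{itemize}
\item[(i)] it is a vector field of degree $d\ge2$;
\item[(ii)] it is a covector of degree $d\ge1$;
\item[(iii)] it is a multidifferential operator $T$ of degree $d\ge2$.
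\end{itemize}
\end{lem}
\begin{prf}
(i), (ii). If the order is at least $2$, Lemmas \ref{sys} and \ref{key} give $d+\mu=1$ in case (i) and $d+\mu=0$ in case (ii). Both are impossible. So the order is at most $1$, and \eqref{top} gives $\p f^j/\p z^k=0$ for $k\ne j$. Thus $f^j=(z^j)^dp_j$, where $p_j$ is a polynomial in $\log z^j$ over $C^\infty(M)$. Collect the terms of the $j$-th equation that contain no $z^k$ with $k\ne j$. We obtain $(d-1)p_j+p_j'=0$ in case (i) and $dp_j+p_j'=0$ in case (ii), where the prime is the derivative in $\log z^j$. Hence $p_j=0$.

(iii). As in \cite{LWZ}, we look at the highest coefficients. Write $T\ne0$ in the characteristic frame, and let $m$ be its total order in the arguments. Let $\sigma^{j;k_1\dots k_\nu}(\xi_1,\dots,\xi_\nu)$ be its symbol of order $m$. By \eqref{vec} and \eqref{cov}, the terms of order $m+1$ in $\Lie_{X_0}T$ give
\begin{equation}\label{diag}
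\Bigl(\sum_\alpha(\la_{k_\alpha}-\la_j)\xi_\alpha\Bigr)\sigma^{j;k_1\dots k_\nu}=0 .
\end{equation}
So only the components $\sigma^{i;i\dots i}$ can be nonzero. Let $p\ne0$ be the coefficient of a monomial in one of them. In the component $(i;i\dots i)$ of $\Lie_{X_0}T$, the terms of order $m$ receive no contribution from the lower order part of $T$, because the factor in \eqref{diag} vanishes there. These terms give
\begin{equation}\label{peq}
\delta_ip=\bigl((\nu+1)a^i_i-(m+\nu)\p\la_i\bigr)p .
\end{equation}
The coefficient of $z^i$ in the bracket is $(1-m)\kappa_i$, and $\deg p=d-m$. Lemma \ref{key} gives $d+\mu=1$, a contradiction.
\end{prf}

The next lemma will exclude logarithms.

\begin{lem}\label{first}
Let \eqref{pde0} be genuinely nonlinear, and let $P_0$ be as in \eqref{ham}, with $\det g\ne0$ and $\Lie_{X_0}P_0=0$. Let $Y\in\tR^n$ have degree $1$. If $\Lie_{X_0}Y$ and $\Lie_YP_0$ have coefficients in $\R$, then $Y\in\R^n$.
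\end{lem}
\begin{prf}
The field $\Lie_{X_0}Y$ is polynomial of degree $2$, so its order is at most $2$. If $Y$ had order at least $3$, Lemmas \ref{sys} and \ref{key} would give $1+\mu=1$ with $\mu\ge1$. So $Y$ has order at most $2$. The matrix $p=\p Y/\p u_{xx}$ is diagonal in the characteristic frame by \eqref{top}, and $g$ is diagonal there by \eqref{diag}. The coefficient of $\p^3$ in
\[
\Lie_YP_0=\hat Y(P_0)-\ell_YP_0-P_0\ell_Y^*
\]
is $-(pg+gp^T)$. It is polynomial of degree $-1$, so it vanishes, and $p=0$.

Now put $p_1=\p Y/\p u_x$. The coefficient of $\p$ in $\Lie_YP_0$ is $2g\,(\p p_1)^T$ plus terms of order at most $1$. It is polynomial of degree $1$, so it does not contain $u_{xx}$. Hence $p_1$ depends only on $u$, and $Y=p_1(u)u_x$.
\end{prf}

The last lemma links a reducing transformation to the dispersion relation. It uses the formal diagonalization familiar from the symmetry approach \cite{MSY}.

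\begin{lem}\label{disp}
Under the hypotheses of Theorem \ref{main}(b), there is $p\in\tR$ of degree $-1$ with
\begin{equation}\label{deq}
\delta_ip+(k+1)(\p\la_i)p=-\la_{i,k}.
\end{equation}
\end{lem}
\begin{prf}
We work with power series in $\e$ whose coefficients are matrix pseudodifferential operators. Give $\e^l\p^s$ the height $s-l$. Then $\ell_X$ equals $V(u,\e\p)\p$ plus terms of height at most $0$. Conjugate $\hat X-\ell_X$ by $C(u,\e\p)$, where the power series $C(u,\xi)$ diagonalizes $V(u,\xi)$. The differences $\la_j(u,\xi)-\la_{j'}(u,\xi)$ are invertible. So for $m=1,2,\dots$ the off-diagonal terms of height $1-m$ can be removed by conjugation with $1+K_m(\e\p)\p^{-m}$, where $K_m(\xi)$ has coefficients of degree $m$ in $\R$. We obtain an invertible series $S$ with
\[
S^{-1}(\hat X-\ell_X)S=\hat X-\mathrm{diag}(L^1,\dots,L^n),\qquad
L^i=\sum_{l\ge0}\e^lL_l .
\]
Here $L_l$ has degree $l+1$, and it equals $\la_{i,l}\p^{l+1}$ plus lower powers of $\p$, with $\la_{i,0}=\la_i$.

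The operator $S_0=S|_{\e=0}$ diagonalizes $\hat X_0-\ell_{X_0}$. Let $\tau=1+\sum_{l\ge1}\e^l\tau_l$ be the $(i,i)$ entry of $S_0(v)^{-1}\ell_GS$, expressed in terms of $u$. Then $\tau_l$ has degree $l$ and coefficients in $\tR$, and \eqref{inter} gives
\[
\hat X(\tau)-L_0(v)\,\tau+\tau L^i=0 .
\]
Let $1\le l\le k$, and assume that $\tau_{l'}$ has order at most $l'$ in $\p$ for all $l'<l$. For $1\le l'<k$ the operator $L_{l'}$ has order at most $l'$, and every coefficient of $L_0(v)$ has order at most $1$. So the coefficient of $\e^l$ says that
\[
\hat X_0(\tau_l)-[L_0,\tau_l]+\la_{i,l}\p^{l+1}
\]
has order at most $l$ in $\p$.

Let $p\,\p^m$ be the leading term of $\tau_l$, so that $\deg p=l-m$. The coefficient of $\p^m$ in $\hat X_0(\tau_l)-[L_0,\tau_l]$ is $\delta_ip+m(\p\la_i)p$. It is not zero, since otherwise Lemma \ref{key} would give $l+\mu=0$. Hence $\tau_l$ has order at most $l$ when $l<k$, which continues the induction. For $l=k$ we must have $m=k+1$, and \eqref{deq} holds.
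\end{prf}

\noindent{\it Proof of the Main Theorem.}
(a) We have $\Lie_XP=0$, and $H$ is conserved. So the transforms of $P$ and $\delta H/\delta u$ are annihilated by $\Lie_{X_0}$, and so is each of their coefficients in $\e$. By Lemma \ref{rigid}(ii),(iii), only the coefficients of $\e^0$ can be nonzero. Thus $G$ takes $(P,H)$ to $(P_0,H_0)$.

At order $\e$ this gives $\Lie_{G_1}P_0=P_1$, while $\Lie_{X_0}G_1=-X_1$ by \eqref{rec}. If the structure is nondegenerate, Lemma \ref{first} shows that $G_1\in\R^n$. By \eqref{rec} and Lemma \ref{rigid}(i), a reducing transformation is determined by $G_1$. The automorphism $\log z^i\mapsto\log z^i+1$ of $\tR$ fixes $\R$ and commutes with $\p$ and $\hat X$. It therefore takes $G$ to a reducing transformation with the same $G_1$, that is, to $G$. So $G$ does not contain $\log z^i$.

(b) Take $p$ from Lemma \ref{disp}. If its leading monomial were not $1$, Lemma \ref{key} would apply and give $\mu-1=-(k+1)$, which is impossible. The argument after \eqref{beq} then shows that $p$ does not depend on the $y^j_s$. So $p=c/z^i$, where $c$ is a polynomial in $\log z^i$ over $C^\infty(M)$. Split \eqref{deq} according to the degree in the $z^j$, $j\ne i$.

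Degree zero gives $\kappa_i(c'+kc)=-\la_{i,k}$, so $c=-\la_{i,k}/(k\kappa_i)$. Degree two gives $q_i=0$. We may therefore choose $\omega^i$ locally exact and repeat the computation with this choice. Degree one then gives $r_j(c)=-k\Gamma_{ij}c$, which proves (b).

(c) Suppose that $G$ is not polynomial. Choose $i$ such that some $G_k\notin\R_i^n$, and take the least such $k$. By \eqref{rec}, the class of $G_k$ modulo $\R_i^n$ is a nonzero symmetry of $X_0$ of degree $k$. By Corollary \ref{polar}, $q_i=0$ on the open set where $c\ne0$. On a small ball in this set choose $\omega^i$ exact and apply the corollary again. Where the new coefficient $c$ is nonzero, the $i$-th family is semi-Hamiltonian with $\eta_i=|c|^{-1/k}$. This contradicts the hypothesis.

(d) For a local solution $w$ of \eqref{S}, let
\[
Y_w=\ell_G^{-1}\bigl(w^j(v)v^j_x\bigr)_{j=1}^n=\sum_{k\ge0}\e^kY_{w,k}
\]
be the corresponding symmetry of $X$, written in terms of $u$. Each component of $Y_{w,k}$ is a finite sum of monomials of $\tR$ of degree $k+1$. Its coefficients are linear differential expressions in $w$, and these expressions do not depend on the choice of $w$.

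Fix $i$. Suppose that some $Y_{w,k}$ is not in $\R_i^n$, and take the least $k$ for which this happens for some $w$. For every $w$,
\[
\Lie_{X_0}Y_{w,k}=-\sum_{l=1}^k\Lie_{X_l}Y_{w,k-l}\in\R_i^n .
\]
So the class $\pi_w$ of $Y_{w,k}$ modulo $\R_i^n$ is a symmetry of $X_0$, and Corollary \ref{polar} applies whenever $\pi_w\ne0$.

Let $Z$ be the highest monomial that occurs in the $i$-th component of some $\pi_w$. For every $w$, its coefficient has the form $(z^i)^e\sum_lc_l(w)(\log z^i)^l$. Take the largest $l$ such that $c_l(w)\not\equiv0$ for some $w$. For each $w$, the function $c_l(w)$ is either identically zero or equal to the function $c$ of the corollary. In both cases
\[
\p_j\bigl(\eta_i^{k+1}c_l(w)\bigr)=0,\qquad j\ne i.
\]
Thus $\eta_i^{k+1}c_l$ is a Darboux integral of \eqref{S}, contrary to the hypothesis. Hence every $Y_{w,k}$ lies in $\bigcap_i\R_i^n=\R^n$.

For a solution $\phi=dh$ of \eqref{C}, the variational derivative of $\int h(v)\,dx$ with respect to $u$ is the cosymmetry $\gamma=\ell_G^*\phi(v)$ of $X$. Its coefficient of $\e^k$ has degree $k$. The same argument applies, with $\eta_i^{k-1}$ in place of $\eta_i^{k+1}$, and shows that $\gamma$ is polynomial. Since $\ell_\gamma$ is self-adjoint and $M$ is convex, the homotopy formula gives a polynomial density with variational derivative $\gamma$.
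\hfill$\square$

\section{Hamiltonian perturbations and examples}

We begin with the criterion for Hamiltonian structures.

\medskip
\noindent{\it Proof of Theorem \ref{crit}.}
Let $P$ and $Q$ be two such operators, possibly equal. By the graded Jacobi identity, their Schouten bracket satisfies $\Lie_X[P,Q]=0$. Its coefficient of $\e^k$ has degree $k+2$. Its first nonzero coefficient would be annihilated by $\Lie_{X_0}$, which Lemma \ref{rigid}(iii) excludes. So $[P,Q]=0$. This gives both the Jacobi identity and compatibility.

If $g=0$, then $P_0$ is a skew-symmetric matrix of functions. It is diagonal in the characteristic frame by \eqref{diag}, so it vanishes. Lemma \ref{rigid}(iii), applied to the first nonzero $P_k$, gives $P=0$. By linearity, $g$ determines $P$.

The condition in the last statement is clearly necessary. For sufficiency we use the following result \cite{Ge,DMS,DZ}. If $P_0$ is a nondegenerate Hamiltonian operator of hydrodynamic type, then on a ball in flat coordinates every polynomial vector field of degree $k+1\ge1$ preserving $P_0$ equals $P_0\,\delta H_k/\delta u$ for some $H_k$ of degree $k$. Suppose that $X-P\,\delta H/\delta u=O(\e^k)$. This difference preserves $P$, so its coefficient of $\e^k$ preserves $P_0$. It can thus be removed by adding a term $\e^kH_k$ to $H$. Induction, starting from $H=0$, finishes the proof.
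\hfill$\square$

\medskip
The operator $P$ can be computed from $g=\sum g^i\,r_i\otimes r_i$ without integration. One solves
\begin{equation}\label{alg}
\Lie_{X_0}P_k=-\sum_{l=1}^k\Lie_{X_l}P_{k-l}
\end{equation}
in decreasing powers of $\p$. The off-diagonal entries are found by dividing by $\la_j-\la_i$. The diagonal of $P_0$ is fixed by skew-adjointness. For $k\ge1$, a diagonal entry satisfies an inhomogeneous form of \eqref{peq}, which is solved in decreasing order of the monomials $Z$. In each coefficient $b$, the dependence on $y^j_s$ is read from the terms with $y^j_{s+1}$, in decreasing order of $s$. The remaining term $c(z^i)^e$ is found by dividing by $(k+\mu)\kappa_i$. The unused equations in \eqref{alg}, together with skew-adjointness, are linear homogeneous differential equations for $g^1,\dots,g^n$. Locally, their nowhere vanishing solutions correspond exactly to the nondegenerate Hamiltonian operators of \eqref{pde}.

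Next we make the hypothesis of Theorem \ref{main}(d) checkable. We use the classical Laplace cascade; see \cite{Fe,Ag} for its role in the theory of systems of hydrodynamic type. For a semi-Hamiltonian system and $i\ne j$, put $b_{ij}=\Gamma_{ij}\eta_i/\eta_j$ and
\[
\Delta^{ij}_0=\Gamma_{ij}\Gamma_{ji},\qquad
\Delta^{ij}_{m+1}=\Delta^{ij}_m-\p_i\p_j\log\bigl|b_{ij}\Delta^{ij}_1\cdots\Delta^{ij}_m\bigr|\quad(m\ge0).
\]
Call the ordered pair $(i,j)$ {\em nonterminating} if each of $b_{ij},\Delta^{ij}_1,\Delta^{ij}_2,\dots$ is nonzero on a dense open set.

\begin{prp}\label{laplace}
Suppose that for every $i$ there are $j$ and $j'$ such that $(i,j)$ and $(j',i)$ are nonterminating. Then \eqref{S} and \eqref{C} have no Darboux integrals.
\end{prp}
\begin{prf}
In the variables $\psi_k=\eta_kw^k$, the system \eqref{S} reads $\p_l\psi_k=b_{kl}\psi_l$. In the variables $\psi_k=\phi_k/\eta_k$, the system \eqref{C} has the same form with $b$ transposed. So it suffices to treat \eqref{S}.

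Any linear differential expression reduces to $I=\sum A_{k,s}\p_k^s\psi_k$. The derivatives $\p_k^s\psi_k$ take arbitrary values at a point, because $\psi_k$ can be prescribed on the $k$-th coordinate line through it \cite{Ts}. Suppose that $\p_kI=0$ for all $k\ne i$. For such $k$, the highest derivative $\p_k^s\psi_k$ in $I$ would produce a term $A_{k,s}\p_k^{s+1}\psi_k$ in $\p_kI$ that nothing cancels. So $I$ involves only the $\p_i^s\psi_i$.

Take a nonterminating pair $(i,j)$, drop the indices on $b$ and $\Delta$, and put
\[
\chi_0=\psi_i,\qquad \chi_{m+1}=\p_i\chi_m-\chi_m\,\p_i\log|b\Delta_1\cdots\Delta_m| .
\]
Then $\p_j\chi_0=b\psi_j$, and induction gives $\p_j\chi_m=\Delta_m\chi_{m-1}$ for $m\ge1$. On a dense open set we can write $I$ as a finite sum $\sum A_m\chi_m$, and
\[
0=\p_jI=A_0b\,\psi_j+\sum_{m\ge0}(\p_jA_m+\Delta_{m+1}A_{m+1})\chi_m .
\]
Hence $A_0,A_1,\dots$ vanish in turn, and $I=0$.
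\end{prf}

\begin{emp}\label{gas}\rm
Consider the diagonal system with $\la_i=u^i+\sum_k\alpha_ku^k$, where $n\ge2$ and the $\alpha_k$ are constants. Here $\Gamma_{ij}=\alpha_j/(u^j-u^i)$ and $\eta_i=\prod_{j\ne i}|u^j-u^i|^{\alpha_j}$. Since $\p_i\p_j\log|u^i-u^j|=(u^i-u^j)^{-2}$, induction gives
\[
\Delta^{ij}_m=\frac{(m+\alpha_i)(m-\alpha_j)}{(u^i-u^j)^2}.
\]
So if no $\alpha_k$ is an integer, {\em every quasi-trivial perturbation is integrable to all orders}.

For $n=2$ and $\alpha_1=\alpha_2=\frac{3-\gamma}{2(\gamma-1)}$, this is the isentropic gas with adiabatic exponent $\gamma\ne1$, up to a rescaling of time. The conclusion holds unless $\gamma=\frac{2N+3}{2N+1}$ with $N\in\mathbb{Z}$. It covers the shallow water equations ($\alpha_k=\frac12$) and the dispersionless Toda system ($\alpha_k=-\frac12$).

For $n=2$ every pair of distinct speeds is semi-Hamiltonian. Each $\Delta^{ij}_m$ is a rational function of a finite jet of $(\la_1,\la_2)$, and the formula above shows that this function is not identically zero. So Theorem \ref{main}(d) applies to all analytic two-component systems whose jets at one point avoid countably many proper algebraic subsets.
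\end{emp}

\begin{cor}
Under the hypotheses of Theorem \ref{main}(d), all Miura invariants are even in $\xi$. In particular, for the values of $\gamma$ allowed in Example \ref{gas}, the isentropic Navier--Stokes equations are not quasi-trivial for any positive density-dependent viscosity.
\end{cor}
\begin{prf}
Given $u_0\in M$, choose a solution of \eqref{C} with $\phi_i(u_0)=0$ and $\p_i\phi_i(u_0)=1$ for all $i$. It extends to a polynomial cosymmetry which vanishes at the constant solution $u_0$. Its linearization there is $Q(\e\p)$, with $Q(0)=1$. Linearizing the cosymmetry equation at $u_0$ gives $Q(\xi)V(u_0,\xi)=V(u_0,-\xi)^TQ(\xi)$. The eigenvalues are distinct at $\xi=0$, so $\la_i(u_0,\xi)=\la_i(u_0,-\xi)$. For the Navier--Stokes equations, $\la_{1,1}+\la_{2,1}$ is the trace of the viscosity matrix, which is not zero.
\end{prf}

\begin{emp}\rm
The non-isentropic equations of an ideal gas in Lagrangian form are $\tau_t=\mathsf{v}_x$, $\mathsf{v}_t=-\mathsf{p}_x$, $s_t=0$, with $\mathsf{p}=e^s\tau^{-\gamma}$ and $\gamma>1$. The acoustic families have $\kappa_\pm\ne0$ and $\omega^\pm=d\mathsf{p}\pm\mathsf{c}\,d\mathsf{v}$, where $\mathsf{c}^2=\gamma\mathsf{p}/\tau$. We have $\omega^\pm\wedge d\omega^\pm=\pm\,d\mathsf{p}\wedge d\mathsf{c}\wedge d\mathsf{v}\ne0$. By Theorem \ref{main}(b), no perturbation that changes an acoustic Miura invariant, at any order, is quasi-trivial.
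\end{emp}

\begin{emp}\label{sum}\rm
The hypothesis on Darboux integrals cannot be dropped. The equation $u_t-\e^2u_{xxt}=uu_x$ is quasi-trivial by \cite{LZ}. By Section 3 of \cite{LWZ}, it is Hamiltonian but not formally integrable. Take two uncoupled copies on disjoint intervals of $u$, with the first interval chosen so that some flow $w(u)u_x$ has no polynomial extension. The resulting system is genuinely nonlinear, Hamiltonian and quasi-trivial. A polynomial extension of its flow $(w(u^1)u^1_x,0)$ would give a scalar extension on setting $u^2$ constant, so none exists. Here $w^1$ is a Darboux integral of \eqref{S}.

Genuine nonlinearity cannot be dropped from part (a) either. The system $u^i_t=\la_iu^i_x$ with distinct constants $\la_i$ has the Hamiltonian operator $\p+\e^2\p^3$. The identity is a reducing transformation, and it does not reduce this operator.
\end{emp}

\section{Concluding remarks}

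Both results of \cite{LWZ} thus hold for genuinely nonlinear systems. Reducing transformations reduce Hamiltonian structures, and the existence of a Hamiltonian structure is a linear problem for its leading coefficient. The new feature for $n\ge2$ is that a reducing transformation is, outside the case of Darboux integrals, a proof of integrability for a perturbation of a semi-Hamiltonian system. We have not classified the quasi-trivial perturbations of systems with Darboux integrals, and we make no claim about the converse of Theorem \ref{main}(d).

\begin{rmk}\rm
The proof of Theorem \ref{main}(d) goes order by order. Under its hypotheses, quasi-triviality modulo $\e^N$ therefore implies integrability modulo $\e^N$, for every $N$. If the perturbation is also Hamiltonian and genuinely nonlinear, the extended conserved quantities are in involution. Indeed, by part (a) their bracket is the transform of a conserved quantity of $X_0$ of degree $1$, and this vanishes by Lemma \ref{rigid}(ii).
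\end{rmk}

\begin{rmk}\label{wide}\rm
Suppose that the $G_k$ are polynomial in $u_{xx},u_{xxx},\dots$, but depend in an arbitrary smooth way on $(u,z)$, where $z$ ranges over an open convex cone on which no $z^i$ vanishes. Let degree $d$ mean annihilation by a power of $E-d$, where $E=\sum_{s\ge1}s\,u^{(s)}\p/\p u^{(s)}$. Then a reducing transformation still has its coefficients in $\tR$.

To see this, let $b$ be a first order function of degree $d$ with $\p b/\p z^j\in\tR$ for all $j\ne i$. The ring $\tR$ is closed under integration in $z^j$. So $b$ differs from an element of $\tR$ by a function of $(u,z^i)$ of degree $d$, and such a function lies in $\tR$. Hence $b\in\tR$.

Now take the least $k$ with $G_k\notin\tR^n$. Its class modulo $\tR^n$ is a nonzero symmetry of $X_0$. If this class has order at least $2$, the proof of Lemma \ref{sys} and the argument after \eqref{beq} give a nonzero leading coefficient which is independent of all $y^j_s$ modulo $\tR$. The previous paragraph excludes this. If it has order at most $1$, then \eqref{top} gives $\p f^i/\p z^j\in\tR$ for all $j\ne i$. Hence all $f^i$ lie in $\tR$, again a contradiction.
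\end{rmk}

\end{document}
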